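\documentclass[aps,pre,floats,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Tuning clustering up to its limit in Markovian networks\\ with arbitrary degree correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a generator of clustered random networks with any
prescribed degree distribution and degree-degree correlations. Its
output is Markovian: as in the configuration model, the neighbors of a
vertex have independent degrees. We prove that the clustering
coefficient $\bar c(k)$ of every Markovian network lies below an
explicit function $\nu(k)$, which never exceeds the bound of Serrano
and Bogu\~n\'a and can be smaller by a power of $k$. The generator
reaches a universal fraction of $\nu(k)$ in all degree classes at once.
For scale-free networks with power-law correlations the new bound is
asymptotically exact, constant included, and the known inequality
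$\alpha\ge\gamma+\delta-2$ between the clustering, degree and
correlation exponents is replaced by
$\alpha\ge\min\{1,2(\gamma+\delta-2)\}$. This condition is also
sufficient: every power law that satisfies it is generated exactly,
provided that its prefactor is small enough.
\end{abstract}

\maketitle

\section{Introduction}

A null model of a network should reproduce a few chosen statistics
without introducing others. The configuration model (CM) does this for
the degree distribution \cite{Molloy}, and its correlated version does
it for the joint distribution $P(k,k')$ of the degrees at the ends of an
edge \cite{Newman02,Weber}. In both, the neighbors of a vertex of given
degree have independent degrees. This \emph{Markovian} property is a
standard assumption in analytical work on correlated networks
\cite{BP02,Doro04}. Both models, however, have a vanishing density of
triangles.

Serrano and Bogu\~n\'a \cite{SB05} proposed an algorithm that targets
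the degree distribution together with the degree-dependent clustering
coefficient $\bar c(k)$. They also showed that correlations limit
clustering through the inequality
\begin{equation}
\bar c(k)\le\lambda(k)\equiv\sum_{a}\frac{\min(k,a)-1}{k-1}\,P(a|k).
\label{lambda}
\end{equation}
For scale-free networks with $P(k)\sim k^{-\gamma}$, average nearest
neighbors degree $\bar k_{nn}(k)\sim k^{-\delta}$ and
$\bar c(k)\sim k^{-\alpha}$, they deduced $\alpha\ge\gamma+\delta-2$.
They later noted that $\lambda(k)$ is not the least upper bound, and
suggested a correction for neighbors of degree one \cite{SB06}.

Subsequent generators have followed three lines. The first takes both
$P(k,k')$ and $\bar c(k)$ as input \cite{Pusch,Gjoka,Orsini}. These
methods are validated numerically, without a guarantee that the target
is reached, and the exact problem is NP-complete \cite{Tillman}. The
second builds networks from triangles or cliques
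\cite{Newman09,Miller,Gleeson,Ball}. Such models are solvable, but they
do not accept an arbitrary $P(k,k')$. The third places the vertices in a
metric space \cite{SKB,Krioukov}. Here the scaling of $\bar c(k)$ is
known \cite{Stegehuis,Fountoulakis,Hofstad}, but degrees are controlled
only in expectation, and the results describe particular models and do
not bound other networks.

In this paper we determine how much clustering is compatible with the
Markovian property, and we show how to generate it. Section
\ref{measures} fixes the notation and section \ref{algorithm} describes
the algorithm. In section \ref{analysis} we prove that it realizes any
$P(k,k')$, and we compute its triangle densities. Section \ref{limit}
derives a bound $\nu(k)\le\lambda(k)$ for all Markovian networks and
shows that the algorithm comes within a universal factor of it. For
scale-free networks we then find which exponents $\alpha$ are possible,
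generate each of them exactly, and prove that the largest possible
$\bar c(k)$ is $[1-o(1)]\nu(k)$. Section \ref{conclusions} concludes.
All results are analytical.

\section{Measures of clustering and correlations}
\label{measures}

Consider a simple graph with $N$ vertices, $N_k$ of them of degree $k$,
and look at the ordered triples $(i,j,l)$ of distinct vertices with
degrees $(k,a,b)$. Let $W(k;a,b)$ count the \emph{wedges}, in which $i$
is adjacent to both $j$ and $l$. Let $T(k,a,b)$ count the wedges in
which $j$ and $l$ are adjacent too. The array $T$ is symmetric
\cite{SB06,Orsini}, and for $k\ge2$
\begin{equation}
\bar c(k)=\frac{1}{k(k-1)N_k}\sum_{a,b}T(k,a,b).
\label{ck}
\end{equation}

Correlations are specified by any symmetric probability distribution
$P(k,k')$ on pairs of positive integers. Its marginal is
$q(k)=\sum_{k'}P(k,k')$, and we only consider degrees with $q(k)>0$. It
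determines $P(k'|k)=P(k,k')/q(k)$ and the degree distribution
$P(k)=\langle k\rangle q(k)/k$, where $\langle k\rangle<\infty$ is fixed
by normalization. Thus
\begin{equation}
kP(k)P(a|k)=\langle k\rangle P(k,a)=aP(a)P(k|a).
\label{balance}
\end{equation}

By a \emph{network} we mean a sequence of simple graphs with
$N\to\infty$. Limits are taken at fixed degrees, and in probability when
the graphs are random. We call a network \emph{Markovian} with
correlations $P$ if, for all $k,a_1,\dots,a_k$, the probability that a
random vertex has degree $k$ and that its neighbors, listed in random
order, have degrees $a_1,\dots,a_k$ tends to
$P(k)\prod_{j}P(a_j|k)$. This says nothing about whether those
neighbors are adjacent. It does fix the wedge densities $w=\lim W/N$,
\begin{equation}
w(k;a,b)=k(k-1)P(k)P(a|k)P(b|k).
\label{wedge}
\end{equation}
For fixed $k$, the sum of $W/N$ over $(a,b)$ converges to the sum of
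$w$. Since $T\le W$, limits may therefore be exchanged with the sum in
Eq.~(\ref{ck}). We write $t=\lim T/N$, and we define the smallest wedge
density at the three corners of a triangle,
\begin{equation}
t^*(k,a,b)=\min\{w(k;a,b),\,w(a;k,b),\,w(b;k,a)\}.
\label{tstar}
\end{equation}
The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on
the degrees.

\section{The algorithm}
\label{algorithm}

The algorithm combines a one-dimensional hidden geometry \cite{SKB}, the
mutual nearest neighbors rule \cite{Brito}, and the correlated CM. Other
ways of prescribing the degrees of random points were studied in
\cite{Deijfen}. What is specific here is the choice of distance, and the
fact that a stub remembers the degree it was aimed at.

The input consists of $P(k,k')$, a size $N$, and two sets of tuning
parameters: probabilities $\theta_k\in[0,1]$ and a symmetric array
$\sigma_{kk'}\in\{0,1\}$. Define the ranges
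\begin{equation}
r_{kk'}=\frac{\langle k\rangle P(k,k')}{2P(k)P(k')}.
\label{range}
\end{equation}

\noindent{\bf 1) Degrees and labels}
\begin{itemize}
\item Place vertices at the points $x_i$ of a Poisson process of unit
rate on $[0,N]$. Give them independent prescribed degrees $k_i$ drawn
from $P(k)$.
\item Measure distances by $\rho_{ij}=|x_i-x_j|/r_{k_ik_j}$, with
$\rho_{ij}=\infty$ if the range is zero.
\item Vertex $i$ \emph{nominates} the $k_i$ other vertices with the
smallest $\rho_{ij}$. For each nominee $j$ it receives one stub,
\emph{labeled} $k_j$. If too few vertices are at finite distance, the
missing labels are drawn from $P(\cdot|k_i)$.
\end{itemize}

\noindent{\bf 2) Local edges}
\begin{itemize}
\item Declare each vertex $i$ active, independently, with probability
$\theta_{k_i}$.
\item If two active vertices $i$ and $j$ nominate each other and
$\sigma_{k_ik_j}=1$, merge the two corresponding stubs into an edge.
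All other stubs stay free and keep their labels.
\end{itemize}

\noindent{\bf 3) Long-range edges}
\begin{itemize}
\item Call \emph{group} $(k,a)$ the stubs with label $a$ on vertices of
prescribed degree $k$. For each pair of degrees, match the free stubs of
group $(k,a)$ with those of group $(a,k)$ by a uniformly random matching
of maximum size.
\item Discard unmatched stubs, loops and extra copies of edges.
\end{itemize}

The tuning parameters never change a label. They only decide whether a
stub is used locally or at long range. For this reason clustering can be
varied without affecting degrees or correlations.

\section{Analysis of the algorithm}
\label{analysis}

\subsection{The effect of the long-range edges}
\label{closure}

We treat step 3 on its own, because it is used again in section
\ref{exact}. Suppose it is applied to a simple graph with labeled stubs,
whose edges agree with the labels, and that
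\begin{itemize}
\item[(i)] the density of vertices with prescribed degree $k$ and a given
multiset of labels tends to $P(k)$ times the probability of that multiset
in $k$ independent draws from $P(\cdot|k)$;
\item[(ii)] the total number of stubs, free or not, is
$[\langle k\rangle+o(1)]N$.
\end{itemize}
We claim that \emph{the output is Markovian with correlations $P$, and
each $T(k,a,b)$ changes by only $o(N)$}. Before step 3, $T$ is counted
using prescribed degrees.

By (i), group $(k,a)$ has $\langle k\rangle P(k,a)N+o(N)$ stubs. The
leading terms add up to $\langle k\rangle N$. By (ii), the errors
therefore remain $o(N)$ when summed in absolute value over all groups.
Moreover, the groups with $k>M$ or $a>M$ hold at most
$[\epsilon_M+o(1)]N$ stubs, where $\epsilon_M\to0$ as $M\to\infty$. In
particular, any $o(N)$ vertices carry $o(N)$ stubs. An existing edge
uses one stub from each of two opposite groups, and $P$ is symmetric, so
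only $o(N)$ stubs remain unmatched.

Now fix $M$ and consider the subgraph on the vertices of prescribed
degree at most $M$. Reveal each matching one edge at a time, taking the
next stub from the smaller group. Its partner is uniform among the $n$
stubs still available. At most $3M^3$ of these belong to vertices within
distance two in the subgraph. Hence the new edge closes a cycle of length
one, two or three with probability at most $3M^3/n$. Summing over the
decreasing values of $n$, the expected number of such edges is
$O(\ln N)$.

Letting $M\to\infty$, we find that only $o(N)$ stubs are discarded. So
only $o(N)$ vertices miss their prescribed degree, and only $o(N)$ are
adjacent to one that does. For all the others, the labels are the true
degrees of the neighbors, which is the Markovian property. Finally, a
triangle with given degrees can appear or disappear only through one of
these $o(N)$ exceptional edges or vertices. Each of them accounts for a
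bounded number of such triangles. This proves the claim.

\subsection{Degrees and correlations}

Run steps 1 and 2 on the whole real line, and look from a vertex of
degree $k$. The number of vertices of degree $a$ within distance
$\rho\le s$ is Poisson, with mean
\begin{equation}
2s\,r_{ka}P(a)=s\,kP(a|k).
\label{mean}
\end{equation}
The distances to all other vertices thus form a Poisson process of rate
$k$, marked by independent degrees with law $P(\cdot|k)$. The $k$ labels
are the marks of its first $k$ points, so they are \emph{exactly}
independent draws from $P(\cdot|k)$.

The marked process is ergodic under translations. Counts of vertices or
triangles in $[0,N]$, divided by $N$, therefore converge to their
densities on the line. A vertex whose nominees on the line all lie in
$[0,N]$ makes the same nominations in the finite algorithm. Only $o(N)$
vertices fail this condition, because the density of vertices with a
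nominee at $|x_i-x_j|>D$ vanishes as $D\to\infty$. Hence (i) holds, and
(ii) is the law of large numbers. We conclude that \emph{for every $P$
and all tuning parameters, the algorithm generates a Markovian network
with correlations $P$}. Its triangle densities are those of the local
edges on the line.

\subsection{Triangles}

Add to the Poisson process three vertices of degrees $k,a,b\ge2$ at
positions $0,y,z$. Let $\Phi(y,z)$ be the probability that each of them
nominates the other two. The Mecke formula \cite{Last} expresses the
expected number of triples with a given property as the integral of the
probability that an added triple has it. It gives
\begin{align}
t(k,a,b)&=\theta_k\theta_a\theta_b\,\sigma_{ka}\sigma_{kb}\sigma_{ab}\,
t_0(k,a,b),\label{t}\\
t_0(k,a,b)&=P(k)P(a)P(b)\iint\Phi(y,z)\,dy\,dz .\label{t0}
\end{align}
We now compare $t_0$ with $t^*$. We may assume that the three ranges are
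positive, since otherwise both quantities vanish.

Let $s(y,z)$ be the largest of the three distances $\rho$ among the added
vertices. The vertex of degree $k$ certainly nominates the other two if
at most $k-2$ Poisson points lie within distance $s$ of it. By
Eq.~(\ref{mean}), this has probability
\begin{equation}
S_k(s)=\Pr[\mathrm{Poisson}(ks)\le k-2]=\Pr[X_k>s],
\end{equation}
where $kX_k$ has the gamma distribution of shape $k-1$. The three events
of this kind are preserved when points are removed. Such events of a
Poisson process are positively correlated, by the Harris--FKG inequality
\cite{Last}. Therefore
\begin{equation}
\Phi\ge S_k(s)S_a(s)S_b(s)=\Pr[X>s],
\end{equation}
where $X$ is the minimum of three independent variables distributed as
$X_k$, $X_a$ and $X_b$.

Order the three ranges as $r_1\le r_2\le r_3$, and put the origin at the
vertex where the ranges $r_1$ and $r_2$ meet. The region $s(y,z)\le1$ is
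then a rectangle with at most two corners removed. Its area is
\begin{equation}
4r_1r_2-(r_1+r_2-r_3)_+^2\ge3r_1r_2 ,
\end{equation}
and the area of $s(y,z)<x$ is $x^2$ times this. Integrating,
$t_0\ge3r_1r_2P(k)P(a)P(b)\,\mathbb E X^2$. On the other hand,
Eqs.~(\ref{wedge}) and (\ref{mean}) show that the wedge density at that
same vertex is at most $4r_1r_2P(k)P(a)P(b)$. Hence
\begin{equation}
t_0(k,a,b)\ge\tfrac34\,\mathbb E X^2\;t^*(k,a,b).
\label{ratio}
\end{equation}

It remains to estimate $\mathbb EX^2$. The function
$p(x)=e^{-x}x^{k-1}/(k-1)!$ decreases for $x\ge k-1$, so
\begin{equation}
S_{k+1}(1)-S_k(1)=p(k)-\int_k^{k+1}p(x)\,dx\ge0 .
\end{equation}
Thus $S_k(1)\ge S_2(1)=e^{-2}$. The gamma density is log-concave, hence
so is $S_k$, and $S_k(s)\ge S_k(1)^s\ge e^{-2s}$ for $0\le s\le1$.
Consequently
\begin{equation}
\mathbb EX^2\ge\int_0^12s\,e^{-6s}ds=\frac{1-7e^{-6}}{18}>\frac4{75}.
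\end{equation}
For large degrees we use $\mathbb E(1-X_k)^2=1/k$ instead. With
$m=\min(k,a,b)$, it gives $\mathbb E(1-X)^2\le3/m$, and so
$\mathbb EX\ge1-\sqrt{3/m}$. Altogether, \emph{for every $P$ and every
triple of degrees},
\begin{equation}
t_0\ge\max\Big\{\frac1{25},\ \frac34\Big(1-\sqrt{3/m}\Big)_+^2\Big\}\,t^* .
\label{lower}
\end{equation}

\subsection{Fitting a prescribed clustering}
\label{fit}

A positive target $\bar c(k)$ amounts to the triangle counts
$\tau(k)=k(k-1)P(k)\bar c(k)$. Let $I$ be a finite set of degrees on
which $0<A_-\le t_0\le A_+$. If local edges are allowed exactly within
$I$, we must solve
\begin{equation}
\theta_k\sum_{a,b\in I}t_0(k,a,b)\,\theta_a\theta_b=\tau(k),
\qquad k\in I .
\label{scaling}
\end{equation}
This is a tensor scaling problem, and we use its standard variational
form \cite{Franklin}. With $\theta_k=e^{y_k}$, Eq.~(\ref{scaling}) says
that the gradient of the concave function
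\begin{equation}
\sum_{k}\tau(k)y_k-\frac13\sum_{k,a,b}t_0(k,a,b)\,e^{y_k+y_a+y_b}
\end{equation}
vanishes. This function is at most
$\sum_k[\tau(k)y_k-A_-e^{3y_k}/3]$, which tends to $-\infty$ as
$|y|\to\infty$. So a maximum exists and solves Eq.~(\ref{scaling}).

Let $\Theta=\sum_{k\in I}\theta_k$. Summing Eq.~(\ref{scaling}) gives
$A_+\Theta^3\ge\sum_{a\in I}\tau(a)$, while each single equation gives
$\theta_kA_-\Theta^2\le\tau(k)$. Therefore
\begin{equation}
\theta_k\le\frac{A_+^{2/3}}{A_-}\,
\frac{\tau(k)}{\big[\sum_{a\in I}\tau(a)\big]^{2/3}} .
\label{theta}
\end{equation}
The solution may have $\theta_k>1$. However, multiplying all $\theta_k$
by $\epsilon^{1/3}$ multiplies $\bar c(k)$ by $\epsilon$. Any
\emph{bounded} solution thus generates $\epsilon\,\bar c(k)$ exactly, for
all small enough $\epsilon$.

\section{The limit to clustering}
\label{limit}

Equation (\ref{lambda}) comes from counting the triangles that fit on an
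edge. We count instead those that fit on a wedge. A triangle contains a
wedge at each of its corners, and a wedge lies in at most one triangle.
So in every graph
\begin{equation}
T(k,a,b)\le\min\{W(k;a,b),W(a;k,b),W(b;k,a)\}.
\label{universal}
\end{equation}
Estimates of this type have been used within a specific spatial model
\cite{Hofstad}. In a Markovian network the right-hand side is determined
by $P$ alone, and Eq.~(\ref{universal}) becomes $t\le t^*$. Dividing by
$k(k-1)P(k)$ and using Eq.~(\ref{balance}), we obtain the main bound,
\begin{equation}
\bar c(k)\le\nu(k)\equiv\sum_{a,b}\nu_{ab}(k),
\label{nu}
\end{equation}
where $\nu_{ab}(k)=t^*(k,a,b)/[k(k-1)P(k)]$, that is,
\begin{multline}
\nu_{ab}(k)=\min\Big\{P(a|k)P(b|k),\ \frac{a-1}{k-1}P(a|k)P(b|a),\\
\frac{b-1}{k-1}P(b|k)P(a|b)\Big\}.
\label{nuab}
\end{multline}
If $\bar c(k)$ has no limit as $N\to\infty$, the bound applies to its
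upper limit. Summing each of the first two entries over $b$ gives
$\sum_b\nu_{ab}\le P(a|k)[\min(k,a)-1]/(k-1)$. Hence
$\nu(k)\le\lambda(k)$ always.

Now take $\theta_k=\sigma_{kk'}=1$ in the algorithm. By
Eq.~(\ref{lower}), \emph{for every $P$ the generated network satisfies}
\begin{equation}
\frac{\nu(k)}{25}\le\bar c(k)\le\nu(k)\qquad\text{\emph{for all }}k\ge2 .
\label{sandwich}
\end{equation}
A single network is thus within a universal factor of the optimum in all
classes, and even for all triples of classes, at once.

The comparison with Eq.~(\ref{lambda}) is simplest in the uncorrelated
case, $P(a|k)=q(a)$. There
$\nu_{ab}=q(a)q(b)[\min(k,a,b)-1]/(k-1)$. In terms of the tail
$Q(s)=\sum_{a\ge s}q(a)$,
\begin{equation}
\lambda(k)=\frac{\sum_{s=2}^kQ(s)}{k-1},\qquad
\nu(k)=\frac{\sum_{s=2}^kQ(s)^2}{k-1}.
\label{uncorrelated}
\end{equation}

Two examples delimit the scope of Eq.~(\ref{nu}). First, some hypothesis
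on wedges is needed. Disjoint triangles, three-vertex paths and isolated
edges can be mixed to give an uncorrelated $P$ on degrees $1$ and $2$,
with $\bar c(2)=q(2)>q(2)^2=\nu(2)$. The hypothesis can be weakened,
though: if the wedge densities are at most $B$ times those of
Eq.~(\ref{wedge}), the same argument gives $\bar c(k)\le B\nu(k)$.
Second, equality can fail at small degrees. For uncorrelated $P$ on
degrees $2$ and $3$ we have $\nu(2)=1$. Yet a positive fraction of
vertices of degree $3$ have three neighbors of degree $2$, and these
three cannot all lie in triangles.

\subsection{Scale-free networks}
\label{sf}

We consider power-law correlations of the form
\begin{equation}
P(k,k')\asymp(kk')^{1-\gamma}\min(k,k')^{-\delta}
\label{kernel}
\end{equation}
for all $k,k'$ from some minimum degree on, where $\gamma>2$ and
$2-\gamma<\delta\le1$. It is convenient to set
\begin{equation}
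\zeta=\gamma+\delta-2>0 .
\end{equation}
Summing over $k'$ gives $q(k)\asymp k^{1-\gamma}$. Hence
$P(k)\asymp k^{-\gamma}$ and
$P(a|k)\asymp a^{1-\gamma}\min(k,a)^{-\delta}$. Uncorrelated scale-free
networks have $\delta=0$. If $\gamma<3$, $\zeta<1$ and degrees are cut
off at $k_c$, then $\bar k_{nn}(k)\asymp k_c^{3-\gamma}k^{-\delta}$,
which is the scaling assumed in \cite{SB05}. Equation (\ref{lambda})
gives $\lambda(k)\asymp k^{-1}\sum_{s\le k}s^{-\zeta}$, and for $\zeta<1$
this is the inequality $\alpha\ge\zeta$ of that paper.

For $2\le k\le a\le b$, the three wedge densities in Eq.~(\ref{tstar})
are of order $(kab)^{1-\gamma}$ times
\begin{equation}
k^{1-2\delta},\qquad k^{-\delta}a^{1-\delta},\qquad
k^{-\delta}a^{-\delta}b .
\end{equation}
The first is the smallest, because $\delta\le1$. So for any three degrees
at least $2$, in any order,
\begin{align}
t^*(k,a,b)&\asymp(kab)^{1-\gamma}\min(k,a,b)^{1-2\delta},\label{tsf}\\
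k\,\nu_{ab}(k)&\asymp(ab)^{1-\gamma}\min(k,a,b)^{1-2\delta}.\label{nusf}
\end{align}
In Eq.~(\ref{nusf}), the pairs with $\min(a,b)=s<k$ contribute
$\asymp s^{-2\zeta}$. Those with $a,b\ge k$ contribute
$\asymp k^{1-2\zeta}$. Therefore
\begin{equation}
\nu(k)\asymp\frac1k\sum_{s\le k}s^{-2\zeta}\asymp
\begin{cases}
k^{-2\zeta},&\zeta<1/2,\\
k^{-1}\ln k,&\zeta=1/2,\\
k^{-1},&\zeta>1/2.
\end{cases}
\label{three}
\end{equation}
Every Markovian network obeying Eq.~(\ref{kernel}), with
$\bar c(k)\asymp k^{-\alpha}$, must then satisfy
\begin{equation}
\alpha\ge\min\{1,\ 2(\gamma+\delta-2)\}.
\label{exponent}
\end{equation}
This is strictly stronger than $\alpha\ge\gamma+\delta-2$ whenever
$\gamma+\delta<3$. In that range, the targets
$\bar c(k)\propto\lambda(k)$ proposed in \cite{Pusch} cannot be met by
any Markovian network, however small the proportionality constant.

When $\zeta\le1/2$ the sum in Eq.~(\ref{three}) diverges, so triangles
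with $\min(a,b)$ below any fixed value make a vanishing contribution to
$\nu(k)$. By Eq.~(\ref{lower}), the factor $1/25$ in
Eq.~(\ref{sandwich}) can then be replaced by $3/4-o(1)$ as $k\to\infty$.

The three regimes of Eq.~(\ref{three}) have been seen before in specific
models. They were found for hyperbolic random graphs, with $\delta=0$
\cite{Stegehuis,Fountoulakis}, and for spatial graphs whose connection
kernel corresponds to $\delta<1$ \cite{Hofstad}. Our result is that no
Markovian network with these correlations, geometric or not, can decay
more slowly.

\subsection{Which clustering can be generated}

We now prove the converse of Eq.~(\ref{exponent}), by finding bounded
parameters $\theta_k$ in two situations.

\emph{Targets with $\bar c(k)\lesssim1/k$.} Suppose that $P(k,k')>0$ for
all degrees present, and that $\inf_kP(o|k)>0$ for some degree $o\ge2$.
This holds for Eq.~(\ref{kernel}), and for every uncorrelated $P$ with
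$Q(2)>0$. Here $\tau(k)\lesssim q(k)$ is summable, so we can choose
$M\ge o$ with $2\sum_{k>M}\tau(k)<\tau(o)$. Allow local edges within the
set $I$ of degrees between $2$ and $M$, and between class $o$ and each
class $k>M$.

A triangle with a vertex of degree $k>M$ then has its other two vertices
in class $o$. Solve Eq.~(\ref{scaling}) on $I$, with $\tau(o)$ reduced by
$2\sum_{k>M}\tau(k)$, and set
\begin{equation}
\theta_k=\frac{\tau(k)}{\theta_o^2\,t_0(k,o,o)},\qquad k>M .
\end{equation}
Each class $k>M$ meets its target and adds $2\tau(k)$ to the count of
class $o$, so all targets are met. These $\theta_k$ are bounded, because
$t_0(k,o,o)\ge t^*(k,o,o)/25\gtrsim q(k)$.

\emph{Targets with $\bar c(k)\lesssim k^{-2\zeta}$.} Assume
Eq.~(\ref{kernel}), and let the target be \emph{regular}, meaning that
$\bar c(k')\asymp\bar c(k)$ for $k\le k'\le2k$. Split the degrees $k\ge2$
into consecutive bins $I=[n,2n)$, and allow local edges only within a
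bin. On such a bin, Eqs.~(\ref{lower}) and (\ref{tsf}) together with
$t_0\le t^*$ give $A_\pm\asymp n^{4-3\gamma-2\delta}$. Also
$\tau(k)\asymp n^{2-\gamma}\bar c(n)$. Equation (\ref{theta}) then yields
\begin{equation}
\theta_k^3\lesssim
\frac{n^{2-\gamma}\,\bar c(n)}{n^{2}\,n^{4-3\gamma-2\delta}}
=n^{2\zeta}\,\bar c(n),
\end{equation}
which is bounded uniformly over the bins.

Combining both cases with Eq.~(\ref{three}) gives a complete answer for
the family of targets used in \cite{SB05}. \emph{Under
Eq.~(\ref{kernel}), a Markovian network with
$\bar c(k)=c_0(k-1)^{-\alpha}$ for all degrees $k\ge2$ exists for some
$c_0>0$ if and only if Eq.~(\ref{exponent}) holds. In that case the
algorithm generates one for every small enough $c_0$.} More generally,
for $\zeta\ne1/2$, a positive regular target has a realizable positive
multiple if and only if it is $\lesssim\nu(k)$. For uncorrelated $P$ with
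$0<\sum_{s\ge2}Q(s)^2<\infty$, which includes Poisson and exponential
degrees, the same holds for all positive targets.

\subsection{Asymptotic exactness of the bound}
\label{exact}

Let $c_{\max}(k)$ be the supremum of $\bar c(k)$ over all Markovian
networks with correlations $P$. We prove that
\begin{equation}
\lim_{k\to\infty}\frac{c_{\max}(k)}{\nu(k)}=1
\label{sharp}
\end{equation}
\emph{for every $P$ obeying Eq.~(\ref{kernel}), and for every
uncorrelated $P$ with unbounded degrees and $\sum_sQ(s)^2<\infty$}. The
idea is that most neighbors of a hub are adjacent to no other vertex of
the same degree as that hub. The neighborhoods of the vertices in one
class can then be built separately.

Fix $k$, and replace steps 1 and 2 of the algorithm by
$\lfloor P(k)N\rfloor$ independent copies of the following \emph{cell}.
Its center has degree $k$ and independent labels $a_1,\dots,a_k$ drawn
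from $P(\cdot|k)$. For each $j$ there is a \emph{candidate} vertex of
degree $a_j$. It has one stub labeled $k$ and $a_j-1$ further stubs,
whose labels, given $a_j$, are independent with law $P(\cdot|a_j)$. The
labels of different candidates may be dependent.

A candidate is \emph{kept}, and joined to the center, if $a_j\ne k$ and
none of its further labels is $k$. Otherwise it is deleted and the stub
of the center stays free. Kept candidates are joined to one another,
through stubs with matching labels, by one of the two rules below.

By Eq.~(\ref{balance}), the density of kept candidates of degree $a\ne k$
is
\begin{equation}
P(a)\,aP(k|a)\,[1-P(k|a)]^{a-1}.
\end{equation}
This is the Markovian density of vertices of degree $a$ with exactly one
label $k$, and their other labels have the correct conditional law. To
supply the remaining vertices, draw $N$ independent ones with Markovian
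degrees and labels. Retain those whose degree is not $k$ and whose number
of labels $k$ is not one. Conditions (i) and (ii) of section
\ref{closure} now follow from the law of large numbers. After step 3 we
have a Markovian network, in which $\bar c(k)$ is the expected fraction
of pairs of candidates in a cell that are kept and joined.

\emph{First rule: small neighbors dominate.} Suppose that $\zeta>1/2$, or
that $P$ is uncorrelated with $\sum_sQ(s)^2<\infty$. Then $k\nu(k)$ is
bounded away from zero, and
\begin{equation}
\lim_{M\to\infty}\limsup_{k\to\infty}\;k\!\!\sum_{\max(a,b)>M}\!\!
\nu_{ab}(k)=0 .
\label{tight}
\end{equation}
In the uncorrelated case this holds because
$(k-1)\nu_{ab}\le q(a)q(b)\min(a,b)$, which is summable. In the
scale-free case it follows from Eq.~(\ref{nusf}): the terms with
$\min(a,b)\le k$ are dominated by a summable array, and the rest add up
to $O(k^{1-2\zeta})$.

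Fix $M<k$ and draw the labels of different candidates independently. For
$2\le a,b\le M$, let $n_{ab}$ count the stubs labeled $b$ on the kept
candidates of degree $a$ in a cell. This is a sum of $k$ independent
bounded terms, so its variance is $O(k)$. Its mean is
\begin{equation}
kP(a|k)\,(a-1)P(b|a)\,[1-P(k|a)]^{a-2}.
\end{equation}
By Eq.~(\ref{nuab}), and since $P(k|a)\to0$, the mean is at least
$k(k-1)\nu_{ab}-o(k)$.

Join these stubs greedily, avoiding loops and repeated edges, until no
further edge can be added. A free stub is blocked from at most $M^2$
partners. So at least $\min(n_{ab},n_{ba})-M^2$ ordered pairs of degrees
$(a,b)$ get joined. Since $\nu_{ab}=\nu_{ba}$, we obtain
$\bar c(k)\ge\sum_{a,b\le M}\nu_{ab}-o(1/k)$. Together with
Eq.~(\ref{tight}), this proves Eq.~(\ref{sharp}).

\emph{Second rule: large neighbors dominate.} Now let $\zeta\le1/2$.
Given the degrees, \emph{mark} each pair of candidates independently,
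with probability $\nu_{ab}/[P(a|k)P(b|k)]\le1$ if their degrees are $a$
and $b$. A given pair then has degrees $(a,b)$ and is marked with
probability $\nu_{ab}$.

Consider a candidate of degree $a\ge2$. The number $n$ of its marked
partners is binomial, with mean
\begin{equation}
\mu_a=\frac{k-1}{P(a|k)}\sum_b\nu_{ab}.
\end{equation}
Given $n$, their degrees are independent, with a law
$\pi(b)\propto\nu_{ab}$. By Eq.~(\ref{nuab}),
$\mu_a\pi(b)\le(a-1)P(b|a)$. We can therefore write
\begin{equation}
P(\cdot|a)=\beta\pi+(1-\beta)\pi',\qquad\beta=\frac{\mu_a}{a-1}\le1,
\end{equation}
for some probability distribution $\pi'$.

Draw an independent binomial variable $n'$ with $a-1$ trials and success
probability $\beta$. The candidate \emph{accepts} $\min(n,n')$ of its
marked partners, chosen uniformly at random, and takes their degrees as
labels. It draws $n'-\min(n,n')$ more labels from $\pi$, and $a-1-n'$
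from $\pi'$. In random order, these labels are independent with law
$P(\cdot|a)$, as required. Two kept candidates are joined if they accept
each other.

A candidate of degree $a\ne k$ has on average $\mu_a\pi(b)$ marked
partners of degree $b\ne k$. It can lose such a partner in two ways.
\begin{itemize}
\item It may not accept the partner. Since $n$ and $n'$ have equal means
and variances at most $\mu_a$, the expected number lost in this way is
$\pi(b)\,\mathbb E(n-n')_+\le\pi(b)\sqrt{\mu_a}$.
\item It may accept the partner but be deleted, because another of its
labels is $k$. Counting ordered pairs of labels, the expected number lost
in this way is at most $(a-1)(a-2)\beta\pi(b)P(k|a)$.
\end{itemize}
Dividing by $\mu_a\pi(b)$, the probability of a loss at this end of the
pair is at most $e_a=\mu_a^{-1/2}+aP(k|a)$. Hence
\begin{equation}
\bar c(k)\ge\sum_{a,b\ne k}\nu_{ab}(k)\,(1-e_a-e_b)_+ .
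\label{cell}
\end{equation}

Fix $m$ and $L$, and restrict the sum to $m\le a,b\le Lk$. Using only the
terms $b\ge\min(k,a)$ of Eq.~(\ref{nusf}), we get
$\mu_a\gtrsim\min(k,a)^{1-\zeta}\ge\sqrt m$ for $k\ge m$. Also
$aP(k|a)\lesssim Lk^{-\zeta}$. Thus
$e_a\lesssim m^{-1/4}+Lk^{-\zeta}$ in this range.

The omitted terms are small compared with $\nu(k)$. Those with
$\min(a,b)<m$ add up to $O(1/k)=o(\nu(k))$. For $a\ge k$,
Eq.~(\ref{nusf}) shows that $\sum_b\nu_{ab}$ depends on $a$ only through
the factor $a^{1-\gamma}$, up to constants. The terms with $a>Lk$
therefore form a fraction $\lesssim L^{2-\gamma}$ of $\nu(k)$, and those
with $a=k$ a fraction $\lesssim1/k$. The same holds for $b$. Letting
first $k\to\infty$ and then $m,L\to\infty$ in Eq.~(\ref{cell}) completes
the proof of Eq.~(\ref{sharp}).

For example, in an uncorrelated Markovian network with Poisson or
exponential degrees, or with a power law of exponent $\gamma>5/2$,
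\begin{equation}
\lim_{k\to\infty}k\,c_{\max}(k)=\sum_{s\ge2}Q(s)^2 .
\end{equation}
The corresponding limit of $k\lambda(k)$ is
$\langle k^2\rangle/\langle k\rangle-1$, which is infinite for
$\gamma\le3$.

\subsection{Real networks}

Equation (\ref{universal}) holds for any graph, so a measured
$\bar c(k)$ above $\nu(k)$ shows that the wedge counts depart from their
Markovian values. The exponents quoted in \cite{SB05} for the Internet at
the Autonomous System level \cite{Vazquez} are $\alpha=0.75$,
$\gamma=2.1$ and $\delta=0.5$. They satisfy
$\alpha\ge\gamma+\delta-2=0.6$ but violate Eq.~(\ref{exponent}), which
requires $\alpha\ge1$. If they are the true asymptotic exponents, no
Markovian network obeying Eq.~(\ref{kernel}) can reproduce them. This
conclusion is conditional, because the sum in Eq.~(\ref{three})
converges slowly at $\zeta=0.6$. For finite data the appropriate test is
to evaluate Eq.~(\ref{nu}) directly, which we have not done.

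\section{Conclusions}
\label{conclusions}

In Markovian networks, clustering is limited by the wedges at the three
corners of a triangle. The resulting bound $\nu(k)$ is explicit, refines
$\lambda(k)$, and is asymptotically exact for scale-free networks with
power-law correlations. Our generator realizes any degree distribution
and any degree-degree correlations, comes within a universal factor of
the bound, and produces every power law that the bound allows, up to its
prefactor.

Two questions remain open. The network that attains Eq.~(\ref{sharp})
depends on $k$, and we do not know the best fraction of $\nu(k)$ that a
single network can reach in all classes. Also, we let $N\to\infty$ before
$k\to\infty$, so degrees that grow with the size of the network require a
separate analysis.

\begin{thebibliography}{99}
\bibitem{Molloy} M. Molloy and B. Reed, Random Struct. Algorithms {\bf 6}, 161 (1995).
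\bibitem{Newman02} M. E. J. Newman, Phys. Rev. Lett. {\bf 89}, 208701 (2002).
\bibitem{Weber} S. Weber and M. Porto, Phys. Rev. E {\bf 76}, 046111 (2007).
\bibitem{BP02} M. Bogu\~n\'a and R. Pastor-Satorras, Phys. Rev. E {\bf 66}, 047104 (2002).
\bibitem{Doro04} S. N. Dorogovtsev, Phys. Rev. E {\bf 69}, 027104 (2004).
\bibitem{SB05} M. \'A. Serrano and M. Bogu\~n\'a, Phys. Rev. E {\bf 72}, 036133 (2005).
\bibitem{SB06} M. \'A. Serrano and M. Bogu\~n\'a, Phys. Rev. E {\bf 74}, 056114 (2006).
\bibitem{Pusch} A. Pusch, S. Weber, and M. Porto, Phys. Rev. E {\bf 77}, 017101 (2008).
\bibitem{Gjoka} M. Gjoka, M. Kurant, and A. Markopoulou, in {\it Proc. IEEE INFOCOM} (2013), arXiv:1208.3667.
\bibitem{Orsini} C. Orsini {\it et al.}, Nat. Commun. {\bf 6}, 8627 (2015).
\bibitem{Tillman} B. Tillman, A. Markopoulou, M. Gjoka, and C. T. Butts, IEEE/ACM Trans. Netw. {\bf 27}, 591 (2019).
\bibitem{Newman09} M. E. J. Newman, Phys. Rev. Lett. {\bf 103}, 058701 (2009).
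\bibitem{Miller} J. C. Miller, Phys. Rev. E {\bf 80}, 020901(R) (2009).
\bibitem{Gleeson} J. P. Gleeson, Phys. Rev. E {\bf 80}, 036107 (2009).
\bibitem{Ball} F. Ball, T. Britton, and D. Sirl, J. Math. Biol. {\bf 66}, 979 (2013).
\bibitem{SKB} M. \'A. Serrano, D. Krioukov, and M. Bogu\~n\'a, Phys. Rev. Lett. {\bf 100}, 078701 (2008).
\bibitem{Krioukov} D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, and M. Bogu\~n\'a, Phys. Rev. E {\bf 82}, 036106 (2010).
\bibitem{Stegehuis} C. Stegehuis, R. van der Hofstad, and J. S. H. van Leeuwaarden, J. Phys. A {\bf 52}, 295101 (2019).
\bibitem{Fountoulakis} N. Fountoulakis, P. van der Hoorn, T. M\"uller, and M. Schepers, Electron. J. Probab. {\bf 26} (2021), arXiv:2003.05525.
\bibitem{Hofstad} R. van der Hofstad, P. van der Hoorn, and N. Maitra, J. Stat. Phys. {\bf 190} (2023), arXiv:2212.12885.
\bibitem{Brito} M. R. Brito, E. L. Ch\'avez, A. J. Quiroz, and J. E. Yukich, Stat. Probab. Lett. {\bf 35}, 33 (1997).
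\bibitem{Deijfen} M. Deijfen, O. H\"aggstr\"om, and A. E. Holroyd, Ark. Mat. {\bf 50}, 41 (2012).
\bibitem{Last} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2018).
\bibitem{Franklin} J. Franklin and J. Lorenz, Linear Algebra Appl. {\bf 114/115}, 717 (1989).
\bibitem{Vazquez} A. V\'azquez, R. Pastor-Satorras, and A. Vespignani, Phys. Rev. E {\bf 65}, 066130 (2002).
\end{thebibliography}

\end{document}
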